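\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Holonomy of nonnegatively curved vector bundles over $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the normal holonomy of a soul $S^2$ in arbitrary codimension $k$. We classify the nonnegatively curved connection metrics and prove that, when their normal curvature is large, every nearby nonnegatively curved metric also has abelian holonomy. This rigidity is only local: every compact connected group is the closure of a holonomy group, and for $k\geq 3$ all of the standard quotient metrics on a given bundle can be deformed into one another. Finally, over any simply connected base with $\pi_2\neq 0$, a strict soul inequality forces the holonomy group to be $SO(k)$, with four possible exceptions.
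\end{abstract}

\maketitle

\section{Introduction and Background}

Gromoll and Tapp classified the nonnegatively curved metrics on $S^2\times\R^2$ in~\cite{GT}, and Tapp studied codimensions three and four in~\cite{T2,T3}. In~\cite{T3} he proved that a nonnegatively curved connection metric on an $\R^4$-bundle over $S^2$ has abelian normal holonomy. He also extended Wilking's metric on $S^2\times S^3$~\cite{W} to a metric on $S^2\times\R^4$ with holonomy $SO(4)$. His motivation was the generalized Hopf conjecture, which has since been disproved for $S^2\times S^2$~\cite{BH}, for $S^2\times S^3$~\cite{GFL} and for several other products of spheres; see for example~\cite{LP}.

Our main tool is the soul inequality, which we now recall. Let $E$ be a Euclidean vector bundle of rank $k$ over a closed Riemannian manifold $\Sigma$, and let $\nabla$ be a metric connection with curvature $R^\nabla$. We identify $\Lambda^2E$ with $\mathfrak{so}(E)$ by $\lb A,V\wedge W\rb=\lb AV,W\rb$. Let $h$ be a field of symmetric bilinear forms on $\Lambda^2E$. The \emph{soul inequality} for these structures is
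\begin{equation}\label{soul}
\lb (D_XR^\nabla)(X,Y),v\rb^2\leq\Big(\big|\lb R^\nabla(X,\cdot),v\rb\big|^2+(D_XD_Xh)(v,v)\Big)\,k_\Sigma(X,Y),
\end{equation}
for all $X,Y\in T_p\Sigma$ and all $v=V\wedge W\in\Lambda^2E_p$. Here $k_\Sigma$ is the unnormalized sectional curvature.

\begin{prop}[\cite{T}]\label{tapp}
Suppose that $\Sigma$ is a soul of an open nonnegatively curved manifold, that $(E,\nabla)$ is its normal bundle, and that $h(V\wedge W,V\wedge W)$ is $\frac23$ of the unnormalized curvature of the normal plane $V\wedge W$. Then \eqref{soul} holds.
\end{prop}

A nonzero vector $V$ is \emph{good} if \eqref{soul} is strict whenever $X\wedge Y\neq0$ and $V\wedge W\neq 0$. If $h$ is a field of curvature tensors and all vectors are good, then the sphere bundle of $E$ admits positive curvature~\cite{T}.

When $\Sigma=S^2$, we write $K$ for its Gauss curvature and $\Omega$ for the value of $R^\nabla$ on an oriented orthonormal basis. At each point $\Omega$ has eigenvalues $\pm iF_1,\dots,\pm iF_n$, where $n=\lfloor k/2\rfloor$, together with $0$ if $k$ is odd. The \emph{root values} of $\Omega$ are the numbers $F_i\pm F_j$ with $i<j$, together with the $F_i$ if $k$ is odd.

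A \emph{connection metric} on $E$ is one for which $E\to\Sigma$ is a Riemannian submersion with totally geodesic fibers, whose horizontal distribution is that of $\nabla$. The standard examples are the quotient metrics
$$M_m=\big((S^3,\text{round})\times(\R^k,\text{flat})\big)/S^1,\qquad m=(m_1,\dots,m_n)\in\mathbb{Z}^n,$$
where $S^1$ acts on $S^3$ by the Hopf action and on $\R^k$ with weights $m_i$. For these, $|F_i|=|m_i|K/2$. If $k\geq3$, the underlying bundle is trivial exactly when $\sum m_i$ is even.

Our first theorem extends Tapp's rigidity from connection metrics to arbitrary metrics near them.

\begin{theorem}\label{rigid}
Let $k\geq 3$, and let $g_0$ be a nonnegatively curved connection metric on an $\R^k$-bundle over $S^2$. Assume that all root values of $\Omega$ exceed $3K$ in absolute value at every point. Let $g$ be any complete nonnegatively curved metric which has the zero section as a soul and is sufficiently $C^4$-close to $g_0$ near it. Then the normal holonomy group of $g$ lies in a maximal torus of $SO(k)$, and $g$ has no good vectors.
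\end{theorem}

This applies to $M_m$ if $|m_i\pm m_j|\geq7$ for all $i<j$ and, when $k$ is odd, $|m_i|\geq7$ for all $i$. Some lower bound on the root values is needed, although we do not claim that $3K$ is optimal. Globally, neither the holonomy group nor the weights are rigid:

\begin{theorem}\label{flex}
\begin{enumerate}
\item Let $H\subset SO(k)$ be compact and connected, and let $E$ be associated to any principal $H$-bundle over $S^2$. Then $E$ admits a complete nonnegatively curved metric, with the zero section as soul, whose normal holonomy group is dense in $H$. If $H$ is semisimple, the holonomy group equals $H$.
\item If $k\geq3$ and $\sum m_i\equiv\sum m_i'\pmod 2$, then there is a path of complete nonnegatively curved metrics, all with the zero section as soul, from a metric isometric to $M_m$ to a metric isometric to $M_{m'}$.
\end{enumerate}
\end{theorem}

The metrics in (1) come from the gluing construction of Grove and Ziller~\cite{GZ}; we only compute their holonomy and use them to build the paths in (2). Almost none of these groups can be used to put positive curvature on a sphere bundle by way of \eqref{soul}:

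\begin{theorem}\label{strict}
Let $\Sigma$ be closed and simply connected with $\pi_2(\Sigma)\neq0$, and let $k\geq2$. If all vectors are good for some structures on an $\R^k$-bundle over $\Sigma$, then the holonomy group of $\nabla$ is one of
$$SO(k),\qquad SU(2)\text{ or }U(2)\ (k=4),\qquad G_2\ (k=7),\qquad Spin(7)\ (k=8).$$
In particular, $\nabla$ is never a Hermitian connection of complex rank at least three.
\end{theorem}

These results stop short of the main problems in the subject. We construct no new manifold of positive curvature, and we do not decide which bundles satisfy \eqref{soul} strictly.

In Section~2 we classify the nonnegatively curved connection metrics over $S^2$ in every rank, which answers a question raised in~\cite[Section 2]{T3}. Theorem~\ref{rigid} is proved in Section~3, Theorem~\ref{flex} in Sections~4 and~5, and Theorem~\ref{strict} in Section~6.

\section{Connection Metrics}

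In this section we determine which souls and normal connections occur for connection metrics. Along a unit speed geodesic of $S^2$, we denote covariant differentiation by a prime. Inequality~\eqref{soul} then reads
\begin{equation}\label{soul2}
\lb\Omega',v\rb^2\leq K\big(\lb\Omega,v\rb^2+h''(v,v)\big)\qquad\text{for all decomposable }v.
\end{equation}
For a connection metric, parallel transport acts by isometries of the fibers, so $h$ is parallel.

\begin{prop}\label{conn}
A metric on $S^2$ and a non-flat connection on $E$ are the soul and the normal connection of a nonnegatively curved connection metric if and only if
$$\Omega=FA,\qquad A\text{ is parallel},\qquad F>0,\qquad |dF|^2<KF^2.$$
\end{prop}

The rank two case goes back to Strake and Walschap~\cite{SW}; compare~\cite{CDR}. The first step of the proof is Tapp's argument from~\cite{T3}.

\begin{proof}
Suppose that such a metric exists. If $v$ is decomposable and parallel along a broken geodesic, then \eqref{soul2} shows that $f=\lb\Omega,v\rb$ satisfies $|f'|\leq C|f|$. So $f$ vanishes either identically or nowhere. Let $\Omega_1$ be the value of $\Omega$ at a point $p$, and let $\Omega_2$ be any other value, transported to $p$. Then $\Omega_1V$ and $\Omega_2V$ have the same orthogonal complement for every $V$. A nonzero skew-symmetric map has rank at least two, so $\Omega_1$ and $\Omega_2$ are proportional, and neither is zero. Therefore $F=|\Omega|$ is positive and $A=\Omega/F$ is parallel.

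Let $U$ be the vertical Killing field generated by $A$, and let $\{X,Y\}$ be horizontal and orthonormal. By O'Neill's formulas, the unnormalized curvature of $X\wedge(Y+sU)$ is
\begin{equation}\label{oneill}
K-\tfrac34F^2|U|^2\pm s\,(XF)|U|^2+\tfrac14s^2F^2|U|^4 .
\end{equation}
At a point where $U\neq0$, this is nonnegative for all $s$ only if $(XF)^2\leq F^2(K-\frac34F^2|U|^2)$. The strict inequality follows.

Conversely, assume the four conditions, and rescale $F$ and $A$ so that $\int F=2\pi$. Computing the holonomy of the equator from both hemispheres gives $\exp(2\pi A)=1$. Hence $(E,\nabla)$ is associated, through $\theta\mapsto\exp(\theta A)$, to the Hopf bundle $S^3\to S^2$ with a connection of curvature $F$. Give $S^3$ the connection metric for which $|U|=\epsilon$. Every plane in $S^3$ is spanned by a horizontal unit vector $X$ and either $U$ or some $Y+sU$. So \eqref{oneill} shows that $S^3$ has positive curvature for small $\epsilon$, and $(S^3\times\R^k)/S^1$ is the required metric.
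\end{proof}

Thus the non-parallel examples proposed in~\cite{T3} can be given nonnegative curvature exactly when $|dF|^2\leq KF^2$ holds strictly at every point.

\section{Rigidity near a connection metric}

In this section we prove Theorem~\ref{rigid}. Norms $\|\cdot\|$ and integrals are taken over the unit tangent bundle of $S^2$ with its Liouville measure. A bundle-valued one-form $\rho$ is regarded as the function $X\mapsto\rho(X)$, and $\dot\rho$ is its covariant derivative along the geodesic flow. We need the following estimate, whose proof uses the Fourier decomposition of Guillemin and Kazhdan~\cite{GK}.

\begin{lem}\label{gap}
Let $L\to S^2$ be a Hermitian line bundle with a connection of curvature $\kappa$, signed so that $\int_{S^2}\kappa=2\pi\deg L$. Every $L$-valued one-form $\rho$ satisfies
$$\|\dot\rho\|^2\geq\int\min\Big(\frac{\kappa-K}{2},\frac{\kappa+K}{4}\Big)|\rho|^2 .$$
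\end{lem}

\begin{proof}
Write $\rho=u+w$, with $u$ of type $(1,0)$ and $w$ of type $(0,1)$. The geodesic derivative splits as $\partial+\bar\partial$, where the two summands raise and lower the Fourier degree in $X$. The forms $u$ and $w$ are sections of line bundles of curvature $\kappa-K$ and $\kappa+K$. The Weitzenb\"ock formula gives
$$\|\partial u\|^2-\|\bar\partial u\|^2=\tfrac12\int(\kappa-K)|u|^2,\qquad
\|\partial w\|^2-\|\bar\partial w\|^2=\tfrac12\int(\kappa+K)|w|^2 .$$
The factor $\frac12$ comes from averaging over $X$. Different Fourier degrees are orthogonal on each circle, so
\begin{align*}
\|\dot\rho\|^2&=\|\partial u\|^2+\|\bar\partial u+\partial w\|^2+\|\bar\partial w\|^2\\
&\geq\tfrac12\int(\kappa-K)|u|^2+\|\bar\partial u\|^2+\|\bar\partial u+\partial w\|^2\\
&\geq\tfrac12\int(\kappa-K)|u|^2+\tfrac12\|\partial w\|^2 .
\end{align*}
The second Weitzenb\"ock formula finishes the proof.
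\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
By Proposition~\ref{conn}, $g_0$ has $K>0$ and abelian holonomy. All quantities below refer to $g$, and $o(1)$ denotes a term which tends uniformly to zero as $g\to g_0$. In particular $h'=o(1)$ and $h''=o(1)$. Inequality~\eqref{soul2} says that the quadratic form
$$\mathcal F(v)=\lb\Omega,v\rb^2-K^{-1}\lb\Omega',v\rb^2+h''(v,v)$$
is nonnegative on decomposable bivectors.

\emph{The splitting.} Since its root values are nonzero, $\Omega$ splits $E$ into oriented plane bundles $L_1,\dots,L_n$, and a trivial line bundle if $k$ is odd. Let $e_i$ be the unit bivector of $L_i$, let $\mt$ be the span of the $e_i$, and let $\mm=\mt^\perp=\bigoplus\mm_\alpha$ be the decomposition into real root spaces. Here $\alpha$ runs over the vectors $e_i\pm e_j$ with $i<j$, and also over the $e_i$ if $k$ is odd. Put $c_\alpha=\lb\Omega,\alpha\rb$.

Write $\nabla=\overline\nabla+\omega$, where $\overline\nabla$ preserves the splitting and $\omega$ takes values in $\mm$. A dot will denote differentiation by $\overline\nabla$. On $\mm_\alpha$ we have $\operatorname{ad}e_i=\lb\alpha,e_i\rb J$ for a complex structure $J$. So the $\mm_\alpha$-valued one-forms $\theta_\alpha=-J\omega_\alpha$ satisfy
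\begin{equation}\label{derivs}
e_i'=\sum_\alpha\lb\alpha,e_i\rb\theta_\alpha,\qquad
(\Omega')^{\mm}=\sum_\alpha c_\alpha\theta_\alpha,\qquad
\lb\Omega',\alpha\rb=\dot c_\alpha .
\end{equation}
The second equation shows that $\theta=o(1)$. We must prove that $\theta=0$.

Define $\mm_\alpha$-valued one-forms $\sigma_\alpha$ by $\lb\sigma_\alpha,v\rb=h'(\alpha,v)$ for $v\in\mm_\alpha$. Differentiating, and using $h'=o(1)$, we get
\begin{equation}\label{hpp}
h''(\alpha,v)=\lb\dot\sigma_\alpha,v\rb+o(1)\,|\theta|\,|v|\qquad(v\in\mm_\alpha).
\end{equation}
Next, $\tr_\mm h'=\tr h'-\sum h'(e_i,e_i)$. By \eqref{derivs}, its derivative along the geodesic flow is $\tr_\mm h''-2\sum\lb\sigma_\alpha,\theta_\alpha\rb$. Therefore
\begin{equation}\label{trace}
\int\tr_\mm h''=2\sum_\alpha\int\lb\sigma_\alpha,\theta_\alpha\rb .
\end{equation}

\emph{The test planes.} Put
$$\rho_\alpha=\sigma_\alpha/c_\alpha,\qquad s_\alpha=-\dot\rho_\alpha/c_\alpha,\qquad \beta_\alpha=c_\alpha\theta_\alpha+\dot c_\alpha s_\alpha,$$
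and define $\tau:\mm\to\mt$ by $\tau v=\sum\lb s_\alpha,v\rb\alpha$. Note that $s=o(1)$.

Choose orthonormal bases of the summands of $E$. The products $v=a\wedge b$ of basis vectors from different summands form an orthonormal basis $\mathcal B$ of $\mm$. Suppose that $a\in L_i$ and $b\in L_j$, and write $e_i=a\wedge a^*$ and $e_j=b\wedge b^*$ with $a^*\perp a$ and $b^*\perp b$. Then $\tau v=xe_i+ye_j$ for some $x,y=O(|s|)$, and
$$(a-yb^*)\wedge(b+xa^*)=v+\tau v+xy\,a^*\wedge b^* .$$
The bivector $a^*\wedge b^*$ lies in $\mm$, so it is orthogonal to $\Omega$, and its pairing under $\mathcal F$ with any bounded bivector is $o(1)$. It follows that $\mathcal F(v+\tau v)\geq-o(1)|s|^2$. If $b$ spans the line bundle, then $v+\tau v=a\wedge(b+xa^*)$ is itself decomposable.

We now sum over $\mathcal B$. By \eqref{derivs} and \eqref{hpp},
\begin{align*}
\sum\lb\Omega,v+\tau v\rb^2&=\sum_\alpha c_\alpha^2|s_\alpha|^2,\qquad\qquad
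\sum\lb\Omega',v+\tau v\rb^2=\sum_\alpha|\beta_\alpha|^2,\\
\sum h''(v+\tau v,v+\tau v)&=\tr_\mm h''+2\sum_\alpha\lb\dot\sigma_\alpha,s_\alpha\rb+o(1)\big(|\theta|^2+|s|^2\big).
\end{align*}
The definitions give
$$c_\alpha^2|s_\alpha|^2+2\lb\dot\sigma_\alpha,s_\alpha\rb+2\lb\sigma_\alpha,\theta_\alpha\rb=-|\dot\rho_\alpha|^2+2\lb\rho_\alpha,\beta_\alpha\rb,$$
and also $|\theta|^2+|s|^2\leq C(|\beta|^2+|\dot\rho|^2)$. Integrating and using \eqref{trace}, we obtain
\begin{equation}\label{key}
\int\Big(|\dot\rho|^2-2\lb\rho,\beta\rb+K^{-1}|\beta|^2\Big)\leq o(1)\big(\|\beta\|^2+\|\dot\rho\|^2\big).
\end{equation}

\emph{The conclusion.} Suitably oriented, $(\mm_\alpha,\overline\nabla)$ is a Hermitian line bundle of curvature $|c_\alpha|+O(|\theta|^2)$. For $g$ close to $g_0$, this exceeds $3K$ by a fixed amount. By Lemma~\ref{gap}, there is a fixed $q<1$ with $\int K|\rho|^2\leq q^2\|\dot\rho\|^2$. Hence
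$$2\int\lb\rho,\beta\rb\leq q\Big(\|\dot\rho\|^2+\int K^{-1}|\beta|^2\Big),$$
and \eqref{key} forces $\beta=\dot\rho=0$. Thus $\theta=0$, and each $L_i$ is parallel.

Finally, let $V\neq0$ be any normal vector. Since $k-1>n$, there is a nonzero $W$ orthogonal to $V$ and to $\mt V$. The parallel extension $v$ of $V\wedge W$ along a geodesic stays in $\mm$, so it is orthogonal to $\Omega$ and $\Omega'$. By \eqref{soul2}, the bounded function $h(v,v)$ is convex, and therefore constant. Both sides of \eqref{soul2} vanish, so $V$ is not good.
\end{proof}

To see that a hypothesis on the root values is needed, let $S^3$ act on $S^3\times\operatorname{Im}\mathbb H$ by $q\cdot(p,y)=(qp,qyq^{-1})$. Perform a small Cheeger deformation along this action, and then divide by $S^1\subset S^3$. The resulting nonnegatively curved metrics converge to $M_{(2)}$, whose root value has absolute value $K$. Their connection forms have a nonzero component orthogonal to the circle, and their holonomy group is $SO(3)$.

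\section{Metrics with prescribed holonomy}

In this section we prove part (1) of Theorem~\ref{flex}. We describe a left-invariant metric on a Lie group by its dual inner product, or \emph{cometric}, which is an element of $S^2$ of the Lie algebra. We use the following fact.

\begin{lem}[\cite{GZ}]\label{GZlem}
If a bi-invariant metric on a compact Lie group is multiplied by $t\leq\frac43$ on an abelian subalgebra, and is unchanged on the orthogonal complement, then the resulting left-invariant metric has nonnegative curvature.
\end{lem}

Let $G=S^1\times H$, and fix $z$ in the center of $\mh$. Choose a bi-invariant metric on $G$ for which $(1,z)\perp\mh$, and call its cometric $\Phi$. Let $\lambda_0,\lambda_1\in\mh$ be \emph{integral}, meaning that $\exp(2\pi\lambda_i)=1$, and put $\xi_i=(1,\lambda_i)$. For small $\epsilon>0$, Lemma~\ref{GZlem} shows that the cometric $\Phi-\epsilon\,\xi_i^2$ defines a nonnegatively curved group $G_i$.

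Let $D$ be a disk with a smooth metric $dr^2+f(r)^2d\theta^2$, where $f$ is concave and equals $\epsilon^{-1/2}$ near the boundary. Set $P_i=(D\times G_i)/S^1$, where the circle rotates $D$ and acts on $G_i$ from the right through $\xi_i$. Then $P_i$ has nonnegative curvature. Its level set at radius $r$ is $G$ with the cometric
\begin{equation}\label{level}
\Phi+\big(f(r)^{-2}-\epsilon\big)\xi_i^2 .
\end{equation}
Near the boundary, $P_0$ and $P_1$ are both the product of an interval with $(G,\Phi)$. They glue to a nonnegatively curved manifold $P$, on which $H$ acts freely and isometrically from the left with quotient $S^2$. Define
$$M(\lambda_0,\lambda_1)=(P\times\R^k)/H .$$
This is complete and nonnegatively curved. Its soul is the zero section, and its normal connection is induced by the horizontal distribution of $P\to S^2$. Up to inversion, its clutching class in $\pi_1(H)$ is the difference of the loops generated by $\lambda_0$ and $\lambda_1$.

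\begin{lem}\label{holalg}
The holonomy algebra of $M(\lambda_0,\lambda_1)$ is generated by $\lambda_0-z$ and $\lambda_1-z$.
\end{lem}

\begin{proof}
The horizontal distribution is spanned by $\partial_r$ and by the vector field which \eqref{level} associates to the covector annihilating $\mh$. On $P_i$, the latter is a multiple of the left-invariant field
$$\big(1,\ z+a(r)(\lambda_i-z)\big),$$
where $a$ decreases from $1$ at the center of $D$ to $0$ at its boundary. In the trivialization given by $S^1\times\{1\}\subset G$, radial parallel transport is trivial, and the curvature is a multiple of $a'(r)(\lambda_i-z)$. So the holonomy algebra contains $\lambda_0-z$ and $\lambda_1-z$. Every parallel transport is the product of a central element with an element of the subgroup which these two vectors generate. The Ambrose--Singer theorem shows that the holonomy algebra is no larger.
\end{proof}

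\begin{proof}[Proof of Theorem~\ref{flex}(1)]
Choose an integral $\lambda_0$ in a Cartan subalgebra such that distinct roots take distinct values on it. Choose an integral $\lambda_1$ which gives the prescribed clutching class. We may add to $\lambda_1$ any element of the coroot lattice, so we may assume that it is regular. The adjoint orbit of $\lambda_1$ then spans a subspace containing $[\mh,\mh]$. Hence each root component of $\operatorname{Ad}_g\lambda_1$ is a nonzero analytic function of $g\in H$. After conjugating $\lambda_1$, which does not change the clutching class, all of its root components are nonzero.

Polynomials in $\operatorname{ad}\lambda_0$ separate these components. The algebra of Lemma~\ref{holalg} therefore contains every root space, and so it contains $[\mh,\mh]$. It then contains the central component of $\lambda_0-z$ as well. Choose $z$ so that this component generates a dense subgroup of the identity component of the center of $H$.
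\end{proof}

\section{Paths between the quotient metrics}

In this section we prove part (2) of Theorem~\ref{flex}. Take $H=SO(k)$ and $z=0$, and identify the integral elements of the standard Cartan subalgebra with $\mathbb Z^n$. We call two metrics \emph{equivalent} if, up to isometry, they are joined by a path of the kind described in the theorem.

\begin{lem}\label{commute}
If $\lambda_0,\lambda_1\in\mathbb Z^n$ and $\epsilon$ is small, then $M(\lambda_0,\lambda_1)$ is equivalent to $M_{\lambda_0-\lambda_1}$.
\end{lem}

\begin{proof}
The vectors $\xi_0$ and $\xi_1$ span an abelian subalgebra $\ma$. Let $G'$ denote $G$ with the cometric $\Phi'=\Phi-\epsilon\xi_0^2-\epsilon\xi_1^2$. For small $\epsilon$, this is obtained from the cometric of Lemma~\ref{GZlem}, with $t=\frac43$ on $\ma$, by adding a positive definite element of $S^2\ma$. So $G'$ is a quotient of the product of that group with a flat torus, and it has nonnegative curvature.

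Let $N=(D\times S^1)\cup(S^1\times D)\cong S^3$, where both circles have radius $\epsilon^{-1/2}$. Its metric has the form
\begin{equation}\label{warp}
dr^2+f_0(r)^2d\theta_0^2+f_1(r)^2d\theta_1^2,
\end{equation}
with $f_0$ concave and nondecreasing, and $f_1$ concave and nonincreasing. Every such metric has nonnegative curvature. Let $T^2$ act on $N$ by rotations, and on $G'$ from the right through $\xi_0$ and $\xi_1$. The level sets of $(N\times G')/T^2$ have cometric $\Phi'+f_0^{-2}\xi_0^2+f_1^{-2}\xi_1^2$, which agrees with \eqref{level}. Therefore
$$M(\lambda_0,\lambda_1)=(N\times G'\times\R^k)/(T^2\times H).$$

Every orbit meets $N\times\{1\}\times\R^k$. This identifies the quotient with $(N\times\R^k)/S^1$, where the circle $\theta_0+\theta_1=0$ acts on $\R^k$ with weights $\pm(\lambda_0-\lambda_1)$. Now replace $\Phi'$ by $t\Phi'$, with $0<t\leq1$. The quotient metrics remain complete and nonnegatively curved, with the same soul. Their cometrics depend affinely on $t$, and at $t=0$ they become that of the Riemannian quotient $(N\times\R^k)/S^1$.

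Finally, deform $f_0$ and $f_1$ linearly to the warping functions of a round sphere on the same interval, and then rescale that sphere. The conditions on $f_0$ and $f_1$ in \eqref{warp}, and smoothness at the endpoints, are preserved. The path ends at $M_{\pm(\lambda_0-\lambda_1)}$, and the two signs give isometric manifolds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flex}(2)]
Let $m,\lambda\in\mathbb Z^n$, and let $w$ belong to the Weyl group. Since $SO(k)$ is connected, $\lambda$ can be moved to $w\lambda$ along a path $\lambda(t)$ of conjugates. These are integral and have the same length, so one value of $\epsilon$ works for all $t$. The manifolds $M(m+\lambda,\lambda(t))$ form a smooth family of vector bundles over $S^2$, which we identify with a fixed bundle. Applying Lemma~\ref{commute} at both ends shows that $M_m$ is equivalent to $M_{m+\lambda-w\lambda}$.

For $k\geq3$, the Weyl group is transitive on the standard basis vectors of $\mathbb Z^n$ and their negatives. The differences $\lambda-w\lambda$ therefore generate the lattice of vectors with even coordinate sum.
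\end{proof}

\section{Holonomy under the strict soul inequality}

In this section we prove Theorem~\ref{strict}, so we assume that all vectors are good. Then $k_\Sigma$ vanishes on no plane. Since $\Sigma$ is closed and simply connected, it has positive curvature.

Since $\pi_2(\Sigma)\neq0$, the free loop space contains a loop which cannot be deformed into the constant curves. The minimax method gives a nonconstant closed geodesic $\gamma$ of Morse index at most one; see~\cite{K}. Let $\mathcal R$ be its Jacobi operator, which is positive definite on the normal bundle. For periodic normal fields $\phi$ along $\gamma$, put
$$\mathcal Q(\phi)=\int_\gamma|\phi|^2-\lb\mathcal R^{-1}\phi',\phi'\rb .$$

\begin{lem}\label{index}
The largest dimension of a subspace on which $\mathcal Q$ is positive definite equals the Morse index of $\gamma$.
\end{lem}

\begin{proof}
Let $B\phi=\mathcal R^{-1/2}\phi'$, so that $\mathcal Q(\phi)=\|\phi\|^2-\|B\phi\|^2$. The index form, evaluated on $\mathcal R^{-1/2}\eta$, is $\|B^*\eta\|^2-\|\eta\|^2$. So the two numbers count the eigenvalues below $1$ of $B^*B$ and of $BB^*$. These operators have the same nonzero eigenvalues. Each kernel is isomorphic to the space of periodic parallel normal fields.
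\end{proof}

Let $H\subset SO(k)$ be \emph{any} compact connected group containing the holonomy group at $\gamma(0)$. Let $\mu:\Lambda^2\R^k\to\mh$ be the orthogonal projection. Choose a maximal torus of $H$ containing the holonomy of $\gamma$, and let $\mt$ be its Lie algebra.

\begin{lem}\label{ell}
There is a linear function $\ell$ on $\mt$ such that $\ell(\mu(v))\neq0$ for every nonzero decomposable $v$ with $\mu(v)\in\mt$.
\end{lem}

\begin{proof}
Extend $v\in\Lambda^2\R^k$ to a parallel field along $\gamma$, and define a normal field $\phi_v$ by $\lb\phi_v,Y\rb=\lb R^\nabla(\gamma',Y),v\rb$. The curvature takes values in the holonomy algebra, so $\phi_v=\phi_{\mu(v)}$. If $\mu(v)\in\mt$, then $\phi_v$ is periodic. By Lemma~\ref{index}, the quadratic form $\zeta\mapsto\mathcal Q(\phi_\zeta)$ on $\mt$ has at most one positive eigenvalue. It is therefore bounded above by $\ell(\zeta)^2$ for some linear $\ell$.

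Now let $v$ be decomposable and of unit length, with $\mu(v)\in\mt$. Take $X=\gamma'$ in \eqref{soul}, and maximize over normal vectors $Y$ with $k_\Sigma(X,Y)=1$. By strictness and compactness, there is a $c>0$ such that
$$|\phi_v|^2-\lb\mathcal R^{-1}\phi_v',\phi_v'\rb+\frac{d^2}{ds^2}h(v,v)\geq c$$
for all $s\in\R$. The function $\frac{d}{ds}h(v,v)$ is bounded. Averaging over many periods of $\gamma$ gives $\mathcal Q(\phi_v)>0$, and hence $\ell(\mu(v))\neq0$.
\end{proof}

As in Berger's rank theorem for homogeneous spaces~\cite{B}, we now test this on planes built from weight vectors. We regard the weights of $\R^k\otimes\mathbb C$ as elements of $\mt$.

\begin{lem}\label{signs}
If $w$ and $w'$ are nonzero weights, $w'\neq\pm w$, and $w-w'$ is not a root of $H$, then $\ell(w)$ and $\ell(w')$ are nonzero and have the same sign.
\end{lem}

\begin{proof}
Choose orthonormal vectors $a,a^*,b,b^*$ such that $\zeta\in\mt$ acts on their span as $\lb w,\zeta\rb\,a\wedge a^*+\lb w',\zeta\rb\,b\wedge b^*$. Then $\mu(a\wedge a^*)=w$ and $\mu(b\wedge b^*)=w'$. Consider
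$$v=(xa+yb)\wedge(xa^*+yb^*)=x^2\,a\wedge a^*+y^2\,b\wedge b^*+xy\,(a\wedge b^*+b\wedge a^*).$$
The last term lies in a real weight space of weight $\pm(w-w')$. This weight does not occur in $\mh$, so $\mu(v)=x^2w+y^2w'$. By Lemma~\ref{ell}, $\ell$ has no zero on the segment from $w$ to $w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strict}]
First let $H$ be the closure of the holonomy group. Lemma~\ref{ell} shows that $\mu(V\wedge W)\neq0$ for all orthonormal $V$ and $W$. This says that $\mh V=V^\perp$, so $H$ is transitive on the unit sphere. The holonomy group is connected and irreducible, and is therefore closed~\cite[Appendix 5]{KN}. By the classification of transitive linear actions on spheres~\cite{MS,Bo}, it is either a group listed in the theorem, a subgroup of $U(n)$ with $k=2n\geq6$, the group $Sp(m)Sp(1)$ with $k=4m\geq8$, or $Spin(9)$ with $k=16$. We exclude the last three cases with Lemma~\ref{signs}.

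For $H=U(n)$, the weights are $\pm\epsilon_i$, and $\epsilon_i+\epsilon_j$ is never a root. So $\ell(\epsilon_i)$ and $\ell(\epsilon_j)$ have opposite signs for all $i\neq j$. This is impossible when $n\geq3$.

For $H=Sp(m)Sp(1)$, the weights are $\pm\epsilon_i\pm\delta$. The difference between one of $\pm\epsilon_1+\delta$ and one of $\pm\epsilon_2-\delta$ is not a root. So $\ell$ has the same sign on these four weights, whose sum is zero.

For $H=Spin(9)$, the weights are $\frac12(\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4)$. Changing exactly three signs changes a weight by a vector which is not a root, and so preserves the sign of $\ell$. The four such changes, applied in succession, send $w$ to $-w$. This is again a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} M. Berger, \emph{Les vari\'et\'es riemanniennes homog\`enes normales simplement connexes \`a courbure strictement positive}, Ann. Scuola Norm. Sup. Pisa \textbf{15} (1961), 179--246.

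\bibitem{Bo} A. Borel, \emph{Le plan projectif des octaves et les sph\`eres comme espaces homog\`enes}, C. R. Acad. Sci. Paris \textbf{230} (1950), 1378--1380.

\bibitem{BH} S. Brendle and P.-K. Hung, \emph{A metric on $S^2\times S^2$ with positive sectional curvature}, arXiv:2608.19068.

\bibitem{CDR} L. Chaves, A. Derdzi\'nski and A. Rigas, \emph{A condition for positivity of curvature}, Bol. Soc. Brasil. Mat. \textbf{23} (1992), 153--165.

\bibitem{GT} D. Gromoll and K. Tapp, \emph{Nonnegatively curved metrics on $S^2\times\R^2$}, Geom. Dedicata \textbf{99} (2003), 127--136.

\bibitem{GZ} K. Grove and W. Ziller, \emph{Curvature and symmetry of Milnor spheres}, Ann. of Math. \textbf{152} (2000), 331--367.

\bibitem{GK} V. Guillemin and D. Kazhdan, \emph{Some inverse spectral results for negatively curved 2-manifolds}, Topology \textbf{19} (1980), 301--312.

\bibitem{GFL} S. Guo, E. X. Fang and J. Lu, \emph{A metric with positive sectional curvature on $S^2\times S^3$}, arXiv:2608.22133.

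\bibitem{K} W. Klingenberg, \emph{Lectures on closed geodesics}, Springer, 1978.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry, Vol. I}, Interscience, 1963.

\bibitem{LP} X. Li and P. Petersen, \emph{Positive sectional curvature on products of spheres with Riemannian submersions onto both factors}, arXiv:2612.08416.

\bibitem{MS} D. Montgomery and H. Samelson, \emph{Transformation groups of spheres}, Ann. of Math. \textbf{44} (1943), 454--470.

\bibitem{SW} M. Strake and G. Walschap, \emph{Connection metrics of nonnegative curvature on vector bundles}, Manuscripta Math. \textbf{66} (1990), 309--318.

\bibitem{T} K. Tapp, \emph{Conditions for nonnegative curvature on vector bundles and sphere bundles}, Duke Math. J. \textbf{116} (2003), 77--101.

\bibitem{T2} K. Tapp, \emph{Rigidity for nonnegatively curved metrics on $S^2\times\R^3$}, Ann. Global Anal. Geom. \textbf{25} (2004), 43--58.

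\bibitem{T3} K. Tapp, \emph{Metrics with nonnegative curvature on $S^2\times\R^4$}, arXiv:1010.5738.

\bibitem{W} B. Wilking, \emph{Manifolds with positive sectional curvature almost everywhere}, Invent. Math. \textbf{148} (2002), 117--141.

\end{thebibliography}

\end{document}
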